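\documentclass[a4paper,10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmintro}{Theorem}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Sph}{\mathbb S}
\newcommand{\CC}{\mathcal C}
\newcommand{\dC}{\partial\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\ess}{\sigma_{\mathrm{ess}}}
\newcommand{\vol}{\mathrm{vol}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Warped products and spectral gap in regular Hilbert geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barthelm\'e, Colbois, Crampon and Verovic proved that the Finsler Laplacian of a regular $n$-dimensional Hilbert geometry has a spectral gap, and that its essential spectrum starts at $(n-1)^2/4$. We give a short proof under the same $C^2$ hypothesis. Taylor's formula shows that the Hilbert metric is asymptotic to a warped product $dt^2+\sinh^2(t)\,h$, and the rest is calculus in the variable $t$. The method also determines the whole essential spectrum, and shows that ellipsoids are not the only domains whose spectral gap is $(n-1)^2/4$.
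\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Hilbert geometry is obtained from the Klein model of hyperbolic space by replacing the ball with another convex set. The Laplace operator that Barthelm\'e \cite{Bar} attached to Finsler metrics makes it possible to ask how much of the hyperbolic spectrum $[(n-1)^2/4,\infty)$ survives this change. Barthelm\'e, Colbois, Crampon and Verovic \cite{BCCV} showed that, for a $C^2$ boundary of positive curvature, the bottom of the essential spectrum does not move, although small eigenvalues may appear. In this article we derive their results from a comparison with one explicit Riemannian metric.

\subsection{Regular Hilbert metrics}

Let $n\ge2$. We view a properly convex open subset $\CC$ of $\mathbb{RP}^n$ in an affine chart, as a bounded convex subset of $\R^n$ containing the origin. For $x\in\CC$ and $v\neq0$, let $\tau_+,\tau_->0$ be such that $x\pm\tau_\pm v\in\dC$. The \emph{Hilbert metric} is
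\[
F(x,v)=F_\CC(x,v)=\frac12\left(\frac1{\tau_+}+\frac1{\tau_-}\right).
\]
The geometry is \emph{regular} if $\dC$ is a $C^2$ hypersurface with positive definite second fundamental form. Then $F$ is a Finsler metric in the classical sense: off the zero section it is $C^2$, and the Hessian of $F^2$ in $v$ is positive definite.

\subsection{Main results}

Let $\Delta$ be the Finsler Laplacian of $F$ (see Section \ref{sec_prelim}). We write $\lambda_1(\CC)$ for the bottom of the spectrum of $-\Delta$, and $\ess(\CC)$ for its essential spectrum. We reprove the three main theorems of \cite{BCCV}.

\begin{thmintro}\label{thm_bottom}
Every regular Hilbert geometry satisfies $0<\lambda_1(\CC)\le (n-1)^2/4$.
\end{thmintro}

\begin{thmintro}\label{thm_ess}
Every regular Hilbert geometry satisfies $\inf\ess(\CC)=(n-1)^2/4$.
\end{thmintro}

\begin{thmintro}\label{thm_small}
Given $N\in\N$ and $\eps>0$, some regular Hilbert geometry of dimension $n$ has at least $N$ eigenvalues, counted with multiplicity, smaller than $\eps$.
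\end{thmintro}

The only earlier proof that we know is the original one. It compares $F$ with a different hyperbolic metric along each ray from a base point, by means of horospheres and osculating ellipsoids. The lower bound in Theorem \ref{thm_ess} is then assembled from these local models with a partition into cones, a weighted Cheeger inequality and the decomposition principle of Donnelly and Li. The upper bounds use the volume estimates of Colbois and Verovic \cite{CV04}. Positivity uses the bi-Lipschitz equivalence with hyperbolic space from \cite{CV04} and the energy comparison of Barthelm\'e and Colbois \cite{BC}.

None of these tools is needed here. Write the points of $\CC$ as $\tanh(t)\,\theta$, with $\theta\in\dC$. Solving a quadratic equation for $\tau_\pm$ shows that
\[
F^2=(1+o(1))\,\bigl(dt^2+\sinh^2(t)\,h\bigr)\qquad\text{as }t\to\infty,
\]
where $h$ is the centro-affine metric of $\dC$. This metric is merely continuous, but we never differentiate it. One integration by parts in $t$ gives the lower bounds in Theorems \ref{thm_bottom} and \ref{thm_ess}, and one family of functions of $t$ gives the upper bounds. Beyond the construction of $\Delta$, we quote only the min-max principle, Weyl's criterion and Rellich's theorem.

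Several ingredients come from earlier work.
\begin{itemize}
\item That $F$ is asymptotically Riemannian was proved by Colbois and Verovic \cite{CV02} for $C^3$ boundaries, and in \cite{BCCV} for $C^2$ boundaries. The idea of transferring this information to the symbol of $\Delta$ is from \cite{BC,BCCV}. Lemma \ref{lem_symbol} is an explicit form of their estimate, which we obtain from the divergence theorem.
\item The coordinates $(t,\theta)$ were used to estimate volumes in \cite{CV04,BO}, and a relative of the centro-affine area governs the volume asymptotics in \cite{BBV}. Our model metric has the form $-D^2\phi/\phi$ considered by Loewner and Nirenberg \cite{LN}, with the explicit function $\phi=1/\cosh t$ in place of the solution of a Monge--Amp\`ere equation.
\item The integration along rays is the classical argument of McKean \cite{McK}.
\end{itemize}

With little more work, the comparison gives two statements that go beyond \cite{BCCV}.

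\begin{thmintro}\label{thm_more}
Let $\CC$ be a regular Hilbert geometry.
\begin{enumerate}
\item We have $\ess(\CC)=[(n-1)^2/4,\infty)$.
\item If $\dC$ is sufficiently $C^3$-close to the unit sphere, then $\lambda_1(\CC)=(n-1)^2/4$.
\end{enumerate}
\end{thmintro}

The second statement disproves the conjecture, made in \cite[Section 1.2]{BCCV}, that this equality characterizes ellipsoids.

\subsection*{Structure of this paper}
Section \ref{sec_prelim} contains the definitions and the pointwise estimate of the symbol. Section \ref{sec_infinity} compares $F$ with the warped product. Theorems \ref{thm_bottom}, \ref{thm_ess} and \ref{thm_small} are proved in Sections \ref{sec_bottom}, \ref{sec_ess} and \ref{sec_small} respectively. Their proofs do not depend on Section \ref{sec_more}, which is devoted to Theorem \ref{thm_more}.

\section{Preliminaries}\label{sec_prelim}

From now on $\CC$ is regular, and we set
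\[
k=\frac{n-1}{2}.
\]
If $g$ is a Riemannian metric, $g^*$ denotes the dual quadratic form and $\vol_g$ the volume element.

\subsection{The Finsler Laplacian and its energy}

We recall the construction of \cite{Bar}. The unit tangent bundle of $F$, with fibers $S_x=\{v: F(x,v)=1\}$, carries the contact form $A=\sum_i (\partial F/\partial v_i)\,dx_i$. Its volume splits uniquely as
\begin{equation}\label{eq_split}
|A\wedge dA^{n-1}|=(n-1)!\,\vol(\Sph^{n-1})\;d\mu_x(v)\,\Omega(x),
\end{equation}
where each $\mu_x$ is a probability measure on $S_x$ and $\Omega$ is a volume element on $\CC$, the Holmes--Thompson volume. (The volume in \cite{Bar,BCCV} is $(n-1)!\,\Omega$; the constant has no effect on the spectrum.) If $c_v$ is the geodesic with initial velocity $v$, the Laplacian and its symbol are
\[
\Delta f(x)=n\int_{S_x}(f\circ c_v)''(0)\,d\mu_x(v),\qquad
\sigma_x(p)=n\int_{S_x}p(v)^2\,d\mu_x(v)\quad(p\in T_x^*\CC).
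\]
The energy, the $L^2$ norm and the Rayleigh quotient are
\[
E(f)=\int_\CC\sigma(df)\,\Omega,\qquad \|f\|^2=\int_\CC f^2\,\Omega,\qquad R(f)=\frac{E(f)}{\|f\|^2}.
\]
Let $H^1$ be the completion of $C_0^\infty(\CC)$ for the norm $\|f\|_{H^1}^2=\|f\|^2+E(f)$. As in \cite{BCCV}, the spectrum of $-\Delta$ is that of the self-adjoint operator on $L^2(\Omega)$ defined by the form $E$ on $H^1$.

\subsection{Tools from spectral theory}

Both $\sigma$ and $\Omega$ are continuous and positive, so on compact sets they are comparable to their Euclidean counterparts. Hence $H^1$ contains the compactly supported $C^1$ functions, and the restriction $H^1\to L^2(K)$ is compact for every compact $K\subset\CC$, by Rellich's theorem. We also use two textbook facts \cite[Sections XIII.1 and VII.3]{RS}.
\begin{itemize}
\item \emph{Min-max principle.} Let $\lambda_j=\inf_V\sup_{f\in V\smallsetminus\{0\}}R(f)$, where $V$ ranges over the $j$-dimensional subspaces of $H^1$. Then $\lambda_1$ is the bottom of the spectrum, the sequence $(\lambda_j)$ is nondecreasing with limit $\inf\ess$, and its terms smaller than $\inf\ess$ are the first eigenvalues, with multiplicity. Note that $\lambda_j\le\max_i R(f_i)$ whenever $f_1,\dots,f_j$ are nonzero and have disjoint supports.
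\item \emph{Weyl's criterion.} If $\lambda\in\ess$, there is an $L^2$-orthonormal sequence $(f_j)$ in the domain of $\Delta$ with $\|\Delta f_j+\lambda f_j\|\to0$. In particular $E(f_j)\to\lambda$.
\end{itemize}

\subsection{Pointwise control of the symbol}

We compute on the dual unit ball, following the cotangent description of $A$ due to Foulon (see \cite[Section 2.2]{BC}).

\begin{lem}\label{lem_symbol}
Let $g$ be a scalar product on $T_x\CC$ with $C^{-1}\sqrt g\le F(x,\cdot)\le C\sqrt g$. Then, at the point $x$,
\[
C^{-n}\,\vol_g\le\Omega\le C^n\,\vol_g
\qquad\text{and}\qquad
|\sigma-g^*|\le nC\sqrt{2(C^2-1)}\;g^*.
\]
\end{lem}

\begin{proof}
Choose linear coordinates in which $g$ is the standard scalar product. The dual ball $B^*=\{\xi:\langle\xi,\cdot\rangle\le F(x,\cdot)\}$ lies between the Euclidean balls of radii $C^{-1}$ and $C$. The Legendre map $v\mapsto\xi=\partial_vF(x,v)$ is a $C^1$ diffeomorphism from $S_x$ onto $\partial B^*$. We have $\langle\xi,v\rangle=1$, while $\langle\cdot,v\rangle\le1$ on $B^*$. So the outer unit normal $\nu$ of $B^*$ at $\xi$ is parallel to $v$, and $\nu=\langle\xi,\nu\rangle\,v$.

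Since $A=\sum\xi_i\,dx_i$,
\[
A\wedge dA^{n-1}=\pm(n-1)!\,\Bigl(\sum_i(-1)^{i-1}\xi_i\,d\xi_1\wedge\dots\wedge\widehat{d\xi_i}\wedge\dots\wedge d\xi_n\Bigr)\wedge dx_1\wedge\dots\wedge dx_n .
\]
On $\partial B^*$ the form in parentheses is $\langle\xi,\nu\rangle\,d\mathrm{area}$, whose total mass is $n\,\vol(B^*)$. Thus \eqref{eq_split} gives
\[
\Omega=\frac{n\,\vol(B^*)}{\vol(\Sph^{n-1})}\,dx,\qquad d\mu_x=\frac{\langle\xi,\nu\rangle\,d\mathrm{area}}{n\,\vol(B^*)},
\]
and the first estimate follows. Next, the divergence theorem for the vector field $\xi\mapsto\langle p,\xi\rangle\,p$ gives
\[
n\int_{S_x}\langle p,\xi\rangle\langle p,v\rangle\,d\mu_x
=\frac1{\vol(B^*)}\int_{\partial B^*}\langle p,\xi\rangle\langle p,\nu\rangle\,d\mathrm{area}=|p|^2 .
\]
Therefore $\sigma_x(p)-|p|^2=n\int_{S_x}\langle p,v\rangle\langle p,v-\xi\rangle\,d\mu_x$. The second estimate follows, because $|v|\le C$ and $|v-\xi|^2=|v|^2+|\xi|^2-2\le2(C^2-1)$.
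\end{proof}

\section{A model at infinity for regular Hilbert geometries}\label{sec_infinity}

\subsection{The warped product}

Let $r$ be the gauge of $\CC$, that is, the positively $1$-homogeneous function equal to $1$ on $\dC$. It is $C^2$ away from the origin. At $\theta\in\dC$, its Hessian $D^2r$ has $\theta$ in its kernel, by homogeneity. The restriction $h$ of $D^2r$ to $T_\theta\dC=\ker dr_\theta$ is $|dr_\theta|$ times the second fundamental form. So $h$ is a continuous Riemannian metric on $\dC$, known as the centro-affine metric.

For $x\ne0$, consider the quadratic form
\[
Q_x=\tfrac12D^2(r^2)=dr^2+r\,D^2r .
\]
It is continuous and $0$-homogeneous in $x$, and in the polar coordinates $x=r\theta$ it reads $dr^2+r^2h$. Hence there are constants $0<m\le M$ such that $m|v|^2\le Q_x(v)\le M|v|^2$ for all $x\neq0$ and all $v$.

On $\CC\smallsetminus\{0\}$, put $u=1-r^2$ and $r=\tanh t$. Our model metric is
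\begin{equation}\label{eq_model}
g=\frac{(r\,dr)^2+u\,Q}{u^2}
=\frac{dr^2}{(1-r^2)^2}+\frac{r^2}{1-r^2}\,h
=dt^2+\sinh^2(t)\,h .
\end{equation}
When $\CC$ is the unit ball, this is the Klein metric. In general, the last expression shows that
\begin{equation}\label{eq_polar}
\vol_g=J(t)\,dt\,\vol_h\quad\text{with } J=\sinh^{2k},
\qquad\text{and}\qquad g^*(df)\ge(\partial_tf)^2,
\end{equation}
with equality if $f$ depends only on $t$.

\subsection{Comparison with the Hilbert metric}

\begin{prop}\label{prop_model}
As $r(x)\to1$, the ratio $F(x,v)/\sqrt{g_x(v)}$ tends to $1$, uniformly in $v\ne0$.
\end{prop}

\begin{proof}
We may assume that $|v|=1$ and, by continuity in $v$, that the line $x+\R v$ misses the origin. Write $u=u(x)$, $a=r(x)\,dr_x(v)$ and $q=Q_x(v)$. Taylor's formula for $r^2$ between $x$ and $x\pm\tau_\pm v\in\dC$ reads
\[
u=\pm2a\tau_\pm+q_\pm\tau_\pm^2,
\]
where $q_\pm=Q_{y_\pm}(v)$ for some point $y_\pm$ of that segment. Set $G_\pm=a^2+uq_\pm$ and $G=a^2+uq=u^2g_x(v)$. Solving the quadratic equation, we get
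\[
q_\pm\tau_\pm=\sqrt{G_\pm}\mp a,\qquad \frac u{\tau_\pm}=\sqrt{G_\pm}\pm a .
\]
The terms $\pm a$ cancel in the Hilbert metric, so
\begin{equation}\label{eq_ratio}
\frac{F(x,v)}{\sqrt{g_x(v)}}=\frac{\sqrt{G_+}+\sqrt{G_-}}{2\sqrt G}.
\end{equation}
It remains to see that $G/G_\pm\to1$. We have $G_\pm\ge mu$ and $2\sqrt{G_\pm}\ge q_\pm\tau_\pm\ge m\tau_\pm$. Hence
\begin{equation}\label{eq_error}
\left|\frac G{G_\pm}-1\right|=\frac{u\,|q-q_\pm|}{G_\pm}\le|q-q_\pm|\,\min\left\{\frac1m,\ \frac{4u}{m^2\tau_\pm^2}\right\}.
\end{equation}
If $\tau_\pm\ge u^{1/4}$, this is at most $4M\sqrt u/m^2$. Otherwise $|x-y_\pm|\le u^{1/4}$, and $|q-q_\pm|$ is small because $Q$ is uniformly continuous near $\dC$. In both cases the bound tends to $0$ with $u$, uniformly in $v$.
\end{proof}

\begin{cor}\label{cor_model}
For every $T\ge0$ there is a constant $C_T\ge1$, with $C_T\to1$ as $T\to\infty$, such that
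\[
C_T^{-1}g^*\le\sigma\le C_T\,g^*
\qquad\text{and}\qquad
C_T^{-1}\vol_g\le\Omega\le C_T\,\vol_g
\qquad\text{on }\{t>T\}.
\]
\end{cor}

\begin{proof}
For $T$ at least some $T_0$, combine Proposition \ref{prop_model} and Lemma \ref{lem_symbol}. On $\{0<t\le T_0\}$, the first expression in \eqref{eq_model} shows that $g$ is comparable to the Euclidean metric. So $g^*$ and $\vol_g$ are comparable there to $\sigma$ and $\Omega$, which covers the remaining values of $T$.
\end{proof}

\section{Bottom of the spectrum}\label{sec_bottom}

We prove one estimate from below and one from above. In the first, $f$ is not required to vanish on $\{t\le T\}$; this is what makes a decomposition principle unnecessary in Section \ref{sec_ess}.

\begin{lem}\label{lem_lower}
For all $T\ge0$ and $f\in H^1$, we have $\displaystyle E(f)\ge C_T^{-3}\,k^2\int_{\{t>T\}}f^2\,\Omega$.
\end{lem}

\begin{proof}
By density we may take $f\in C_0^\infty(\CC)$. Fix $\theta\in\dC$ and let $\varphi(t)=f(\tanh(t)\,\theta)$. Integrating the cross term by parts, we find
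\[
0\le\int_T^\infty(\varphi'+k\varphi)^2J\,dt
=\int_T^\infty\bigl(\varphi'^2J+k^2\varphi^2J-k\varphi^2J'\bigr)\,dt-k\,\varphi(T)^2J(T).
\]
Since $J'=2k\coth(t)\,J\ge2kJ$, this gives $\int_T^\infty\varphi'^2J\,dt\ge k^2\int_T^\infty\varphi^2J\,dt$. Integrating in $\theta$ and using \eqref{eq_polar}, we obtain
\[
\int_{\{t>T\}}g^*(df)\,\vol_g\ge k^2\int_{\{t>T\}}f^2\,\vol_g .
\]
Now apply Corollary \ref{cor_model}.
\end{proof}

Fix a nonzero smooth real function $\chi$ with compact support in $(1,2)$. For $L>0$, the function
\[
f_L=e^{-kt}\chi(t/L)
\]
is $C^2$ on $\CC$, with compact support in $\{L<t<2L\}$.

\begin{lem}\label{lem_upper}
We have $R(f_L)\to k^2$ as $L\to\infty$.
\end{lem}

\begin{proof}
The function $e^{-2kt}J(t)$ has a positive limit at infinity. So Corollary \ref{cor_model}, \eqref{eq_polar} and the substitution $t=Ls$ give
\[
R(f_L)=(1+o(1))\,\frac{\int_1^2\bigl(k\chi(s)-L^{-1}\chi'(s)\bigr)^2\,ds}{\int_1^2\chi(s)^2\,ds}\longrightarrow k^2.\qedhere
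\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_bottom}]
Lemma \ref{lem_lower} with $T=0$ gives $\lambda_1\ge C_0^{-3}k^2>0$. Lemma \ref{lem_upper} gives $\lambda_1\le k^2$.
\end{proof}

\section{Bottom of the essential spectrum}\label{sec_ess}

The same two lemmas locate the bottom of the essential spectrum.

\begin{proof}[Proof of Theorem \ref{thm_ess}]
The functions $f_{2L},f_{4L},\dots,f_{2^jL}$ have disjoint supports. Letting $L\to\infty$ in Lemma \ref{lem_upper}, we get $\lambda_j\le k^2$ for every $j$. By the min-max principle, $\inf\ess(\CC)\le k^2$.

Conversely, let $\lambda\in\ess(\CC)$, and let $(\psi_j)$ be an orthonormal sequence with $E(\psi_j)\to\lambda$. It is bounded in $H^1$ and tends weakly to $0$ in $L^2$. By Rellich's theorem, it tends to $0$ in $L^2$ norm on the compact set $\{t\le T\}$. Thus $\int_{\{t>T\}}\psi_j^2\,\Omega\to1$, and Lemma \ref{lem_lower} gives $\lambda\ge C_T^{-3}k^2$. Letting $T\to\infty$, we conclude that $\lambda\ge k^2$.
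\end{proof}

\section{Small eigenvalues}\label{sec_small}

As in \cite{BCCV}, we approximate the simplex $\Sigma=\{x_0+\dots+x_n=1,\ x_i>0\}$, whose Hilbert geometry is a normed space \cite{dlH}. Indeed, for $\Sigma$ we have $1/\tau_\pm=\max_i(\mp v_i/x_i)$. The coordinates $y_i=\ln(x_i/x_0)$, $1\le i\le n$, identify $\Sigma$ with $\R^n$. With the convention $y_0=0$, they give
\[
F_\Sigma=\frac12\max_{0\le i,j\le n}(dy_i-dy_j),\qquad\text{so that}\qquad \frac{|dy|}{2\sqrt n}\le F_\Sigma\le|dy| .
\]

\begin{proof}[Proof of Theorem \ref{thm_small}]
Let $K\subset\Sigma$ be compact. The function $-\sum\ln x_i$ is proper on $\Sigma$ and has positive definite Hessian. So for large $b$, the domain $\CC=\{x\in\Sigma:-\sum\ln x_i<b\}$ is regular and contains the compact set $\frac12(K+\overline\Sigma)\subset\Sigma$. At points of $K$, passing from $\Sigma$ to $\CC$ therefore divides $\tau_\pm$ by at most $2$, and $F_\Sigma\le F_\CC\le2F_\Sigma$. Lemma \ref{lem_symbol}, applied to the metric $|dy|^2$ with $C=2\sqrt n$, gives a constant $c_n$ depending only on $n$ such that the Rayleigh quotient of $\CC$ satisfies
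\[
R(f)\le c_n\,\frac{\int|\nabla_yf|^2\,dy}{\int f^2\,dy}\qquad\text{for all smooth $f\neq0$ supported in }K .
\]
We may assume $\eps<k^2$. By dilating and translating a bump function on $\R^n$, choose $N$ functions with disjoint compact supports for which the right-hand side is less than $\eps$. Take for $K$ the union of their supports. The resulting domain has $\lambda_N<\eps<\inf\ess(\CC)$, by Theorem \ref{thm_ess}. Hence $\lambda_1,\dots,\lambda_N$ are eigenvalues.
\end{proof}

\section{Two further consequences}\label{sec_more}

\subsection{The whole essential spectrum}

We let the functions $f_L$ oscillate. Since $\sigma$ and $\Omega$ are controlled only in $C^0$, we argue with the quadratic form. See \cite{CL,GG} for general results in this spirit.

\begin{proof}[Proof of Theorem \ref{thm_more}(1)]
We use complex-valued functions. Let $\lambda=k^2+\omega^2$ with $\omega\in\R$, and let $f=e^{i\omega t}f_L$. As $L\to\infty$, the computation of Lemma \ref{lem_upper} shows that $\|f\|_{H^1}=O(\|f\|)$, and that
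\[
f''+2kf'+\lambda f=e^{(i\omega-k)t}\bigl(2i\omega L^{-1}\chi'+L^{-2}\chi''\bigr)(t/L)
\]
has $L^2$ norm $O(\|f\|/L)$. On the support of $f$, Corollary \ref{cor_model} lets us replace $\sigma$ by $g^*$, and $\Omega$ by $\Omega_0=4^{-k}e^{2kt}\,dt\,\vol_h$, with relative errors $o(1)$. By the Cauchy--Schwarz inequality and an integration by parts in $t$,
\[
|E(f,\psi)-\lambda\langle f,\psi\rangle|
\le\left|\int(f''+2kf'+\lambda f)\,\overline\psi\,\Omega_0\right|+o(1)\,\|f\|\,\|\psi\|_{H^1}
\le o(1)\,\|f\|\,\|\psi\|_{H^1},
\]
uniformly in $\psi\in C_0^\infty(\CC)$, hence in $\psi\in H^1$. If $\lambda$ were not in the spectrum, we could take $\psi=(-\Delta-\lambda)^{-1}f$, for which $\|\psi\|_{H^1}=O(\|f\|)$. This would give $\|f\|^2\le o(1)\|f\|^2$, which is absurd. So the spectrum contains $[k^2,\infty)$. This interval has no isolated point, so it lies in $\ess(\CC)$. Theorem \ref{thm_ess} gives the reverse inclusion.
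\end{proof}

\subsection{Domains close to a ball}

In hyperbolic space, the inequality $E(f)\ge k^2\|f\|^2$ can be improved by a positive remainder term \cite{BGGP}. We show that such a remainder absorbs the error in \eqref{eq_error}. To produce it, we replace the constant $k$ in the proof of Lemma \ref{lem_lower} by a function, a standard device for Hardy inequalities (see \cite{KKPZ}).

\begin{proof}[Proof of Theorem \ref{thm_more}(2)]
The hypothesis means that $\delta=\|r-1\|_{C^3(\Sph^{n-1})}$ is small. Below, implied constants depend only on $n$. On $\Sph^{n-1}$, the map $x\mapsto Q_x$ is $O(\delta)$-close to the Euclidean form in the $C^1$ norm. So we can take $m=1/2$, and by homogeneity
\[
|q-q_\pm|=O\bigl(\delta\,\min\{1,\ \tau_\pm/|x|\}\bigr).
\]
Bound the minimum in \eqref{eq_error} by its first entry if $r(x)\le1/2$, and by the geometric mean of its two entries otherwise. In both cases $|G/G_\pm-1|=O(\delta\sqrt u)$. As $\sqrt u=1/\cosh t$, equation \eqref{eq_ratio} gives $F/\sqrt g=1+O(\delta e^{-t})$ on all of $\CC\smallsetminus\{0\}$. By Lemma \ref{lem_symbol}, the ratios $\sigma/g^*$ and $\Omega/\vol_g$ are $1+O(\sqrt\delta\,e^{-t/2})$. For $\delta$ small enough, we therefore have
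\begin{equation}\label{eq_weight}
\sigma(df)\,\Omega\ge w^{-1}(\partial_tf)^2\,\vol_g
\quad\text{and}\quad
\Omega\le w\,\vol_g,
\qquad\text{where } w=1+\frac{e^{-t/2}}{32k^2}.
\end{equation}

Let $z=k-\frac14e^{-t/2}$. Then $0<z<k$, and
\[
z'+2kz-wz^2=k^2+\tfrac18e^{-t/2}-\tfrac1{16}e^{-t}-(w-1)z^2\ge k^2+\tfrac1{32}e^{-t/2}=k^2w .
\]
For $f\in C_0^\infty(\CC)$ and $\varphi(t)=f(\tanh(t)\,\theta)$, expand $\int_0^\infty w^{-1}(\varphi'+wz\varphi)^2J\,dt\ge0$ and integrate the cross term by parts. Since $J(0)=0$ and $J'\ge2kJ$, we get
\[
\int_0^\infty w^{-1}\varphi'^2J\,dt\ge\int_0^\infty(z'+2kz-wz^2)\,\varphi^2J\,dt\ge k^2\int_0^\infty w\,\varphi^2J\,dt .
\]
Integrating in $\theta$ and using \eqref{eq_weight} gives $E(f)\ge k^2\|f\|^2$. So $\lambda_1\ge k^2$, and equality holds by Theorem \ref{thm_bottom}.
\end{proof}

For example, a small nonzero smooth perturbation of the sphere, supported in a small cap, bounds a domain that is not an ellipsoid. By Theorem \ref{thm_more}, its spectrum is nevertheless the interval $[(n-1)^2/4,\infty)$.

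\end{document}
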